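\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\aeps}{a^\eps}
\newcommand{\ueps}{u^\eps}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Vms}{V^{\rm ms}}
\newcommand{\ums}{u^{\rm ms}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\edisc}{e_{\rm disc}(h)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Iterated localized orthogonal decomposition for the wave equation: optimal rates without loss of regularity}
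\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the wave equation with a coefficient that is only bounded and uniformly elliptic. We modify the Localized Orthogonal Decomposition (LOD) method of Abdulle and Henning, keeping its number of unknowns and patches of $O(|\ln H|)$ layers. The new method converges with order $H$ in $L^\infty(L^2)$ for all data of finite energy, uniformly in the coefficient. We show that the exact uniform order of the original method is $H^{4/5}$. For data that are well-prepared of any order $n$, we obtain the orders $H^{n+1}$ in $L^\infty(L^2)$ and $H^n$ in the energy norm. No space of comparable dimension can do better. Additional unknowns are used only to reach the higher orders for general piecewise smooth sources. The constants do not depend on the final time, which enters the parameters of the method logarithmically.
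\end{abstract}

\section{Introduction}

We consider waves in a medium that varies on many scales, described by
\begin{align}
\nonumber \partial_{tt}\ueps-\nabla\cdot(\aeps\nabla\ueps)&=F &&\text{in }\Omega\times(0,T],\\
\label{wave} \ueps&=0 &&\text{on }\partial\Omega\times[0,T],\\
\nonumber \ueps(\cdot,0)=f,\qquad \partial_t\ueps(\cdot,0)&=g &&\text{in }\Omega.
\end{align}
The superscript $\eps$ is a reminder that the coefficient may oscillate arbitrarily fast. No periodicity, scale separation or continuity is assumed. The goal is to evolve \eqref{wave} with $O(H^{-d})$ unknowns, where the coarse mesh size $H$ is unrelated to the oscillations, and to confine all fine scale computations to small patches.

Abdulle and Henning \cite{AH17} achieved this with the LOD of M\aa lqvist and Peterseim \cite{MP14}. Their results are of two kinds. Without well-preparedness, they bound the $L^\infty(L^2)$-error by $H+e_{\rm hom}(\eps)$. Here $e_{\rm hom}(\eps)$ tends to zero along a $G$-convergent sequence of coefficients, but has no rate, and $f$, $g$ and $F$ need extra regularity. For well-prepared data they obtain orders up to three in $L^\infty(L^2)$ and up to two in the energy norm. Higher orders were recently reached by Kalyanaraman, Krumbiegel, Maier and Wang \cite{KKMW26}, again for well-prepared data, with spaces that grow with the order.

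In this paper we obtain the best possible order at every level of well-preparedness, including the level at which nothing but finite energy is assumed. Each basis function is produced from a coarse hat function by solving one local reaction--diffusion problem $m$ times in succession, with $m$ of order $|\ln H|$. The span of these functions contains all eigenfunctions of frequency at most $c/H$, up to an error that is exponentially small in $m$. This removes the numerical dispersion that limits the original method.

Section \ref{sec:mot} fixes the setting and explains the idea. The method is defined in Section \ref{sec:method}. Section \ref{sec:main} contains the results and relates them to earlier work, and Section \ref{sec:proofs} contains the proofs.

\section{Motivation - Numerical homogenization without dispersion}\label{sec:mot}

We understand \eqref{wave} in the weak sense and abbreviate $L^p(0,T;L^2(\Omega))$ by $L^p(L^2)$, and likewise for other spaces. Our standing assumption is the following.
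\begin{itemize}
\item[(H0)] $\Omega\subset\mathbb R^d$, $d\le3$, is a bounded polyhedral Lipschitz domain. The data satisfy $f\in H^1_0(\Omega)$, $g\in L^2(\Omega)$ and $F\in L^1(L^2)$. The matrix $\aeps$ is measurable and symmetric, with eigenvalues in $[\alpha,\beta]\subset(0,\infty)$.
\end{itemize}
Then there is a unique solution $\ueps\in C^0(H^1_0)\cap C^1(L^2)$. Its energy is controlled by
\[
D_0:=\|f\|_{H^1}+\|g\|+\|F\|_{L^1(L^2)}.
\]
Here $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\Omega)$. We set $b(v,w):=(\aeps\nabla v,\nabla w)$ and $\|v\|_b^2:=b(v,v)$.

The rest of this section is informal and is not used in the proofs. Let $A=-\nabla\cdot\aeps\nabla$, let $V_H$ be a coarse finite element space and let $W$ be the kernel of the $L^2$-projection onto $V_H$. Before localization, the space of \cite{AH17} is the $b$-orthogonal complement of $W$, which is $A^{-1}V_H$. It approximates an eigenfunction of frequency $\omega$ with relative energy error $(\omega H)^2$. After unit time the phase is therefore wrong by about $\omega(\omega H)^4$, which is of order one at $\omega=H^{-4/5}$. A wave of this frequency and of unit energy has $L^2$-norm $H^{4/5}$, so this is the error to expect.

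To reach the order $H$, all frequencies up to $c/H$ must keep their phase. We therefore take the complement of $W$ with respect to the form $(L^m\cdot,\cdot)$, where $L=I+\ell^2A$ and $\ell$ is a fixed multiple of $H$. This complement is $L^{-m}V_H$. The Rayleigh quotient of $L^m$ is at least $4^m$ on $W$ and at most $2^m$ on frequencies below $1/\ell$. Hence those frequencies have an exponentially small component in $W$. Moreover, $L^{-1}$ decays exponentially on the scale $H$, so $L^{-m}$ can be computed on patches of $O(m)$ layers.

\section{The iterated LOD method for the wave equation}\label{sec:method}

\subsection{Discretization in space}

Let $\T_H$ be a conforming, shape regular and quasi-uniform simplicial mesh of size $H\le1$. Let $V_H\subset H^1_0(\Omega)$ be its $P_1$ space, with hat functions $\Phi_z$, and let $P_H$ be the $L^2$-projection onto $V_H$. We use the standard estimates
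\begin{equation}\label{fem}
\|v-P_Hv\|\le C_0H\|v\|_b,\qquad \|P_Hv\|_b\le C_1\|v\|_b,\qquad \|v_H\|_b\le C_1H^{-1}\|v_H\|
\end{equation}
for $v\in H^1_0(\Omega)$ and $v_H\in V_H$. Their constants depend on $\aeps$ only through $\alpha$ and $\beta$.

The fine space $V\subset H^1_0(\Omega)$ is the $P_1$ space of a conforming, shape regular refinement $\T_h$ of $\T_H$. We also allow $V=H^1_0(\Omega)$ and refer to this case as $h=0$. Let $\overline V$ be the closure of $V$ in $L^2(\Omega)$, let $P_h$ be the $L^2$-projection onto $\overline V$, and let $\pi_h$ be the $b$-orthogonal projection onto $V$. Set $W:=V\cap\ker P_H$.

From now on $A$ is the positive self-adjoint operator in $\overline V$ associated with the form $b$ on $V$. A function of $A$ acts on $\phi\in L^2(\Omega)$ through $P_h\phi$. We fix a constant $\kappa\ge2C_0$ and put
\[
\ell:=\kappa H,\qquad (v,w)_\ell:=(v,w)+\ell^2b(v,w),\qquad \|v\|_\ell^2:=(v,v)_\ell .
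\]
The constants hidden in $\lesssim$ and $\sim$, and all constants called generic, may depend on $\Omega$, $\alpha$, $\beta$, $\kappa$, the regularity of the meshes and the order $n$ introduced below. They are independent of $H$, $h$, $T$, the data, the parameters $k$ and $m$, and the oscillations of $\aeps$.

For a union $S$ of closed coarse elements, let $U_0(S):=S$ and let $U_{k+1}(S)$ be the union of the elements that touch $U_k(S)$. For such a patch $U$, let $V(U)$ consist of the functions in $V$ that vanish outside $U$. Define $B_U:L^2(\Omega)\to V(U)$ by
\begin{equation}\label{local}
(B_U\phi,v)_\ell=(\phi,v)\qquad\text{for all }v\in V(U).
\end{equation}
Its global counterpart is $B:=L^{-1}$, where $L:=I+\ell^2A$.

\begin{definition}[Multiscale spaces]
For integers $k,m\ge1$ let
\[
\Psi_z:=\big(B_{U_k(\operatorname{supp}\Phi_z)}\big)^m\Phi_z,\qquad \Vms:=\operatorname{span}_z\Psi_z .
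\]
For $K\in\T_H$ let $G_K:=\ell^2\sum_{j=1}^m(B_{U_k(K)})^j$. The enriched space of order $n$ is
\[
\Vms_n:=\Vms+\operatorname{span}\{G_K^iq:\ K\in\T_H,\ 1\le i\le n/2,\ q\in\mathbb P_{n-2i}(K)\},
\]
where polynomials on $K$ are extended by zero.
\end{definition}

Computing $\Psi_z$ takes $m$ solves with a single positive definite patch matrix. For a target order $n\ge0$ we require
\begin{equation}\tag{P$_n$}
m\ge2\log_2\frac{2+T}{H^{n+3}},\qquad k\ge C_*m,
\end{equation}
where $C_*$ is a sufficiently large generic constant. Thus $k=O(|\ln H|)$ suffices, even if $T$ grows like a power of $1/H$.

\begin{remark}[Splitting of $V$]
Under (P$_n$) the map $P_H:\Vms\to V_H$ is bijective, by Proposition \ref{prop:res}. Hence $\dim\Vms=\dim V_H$ and $V=\Vms\oplus W$. As in \cite{AH17}, we can write $\Vms=\{v_H+Qv_H:v_H\in V_H\}$ with a corrector $Q:V_H\to W$. The operator $Q$ need not be local, but it is never computed.
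\end{remark}

\subsection{Semi-discrete and fully discrete method}

For a finite dimensional space $X\subset V$, let $R$ be the $b$-orthogonal and $P$ the $L^2$-orthogonal projection onto $X$. Define $A_X:X\to X$ by $(A_Xv,w)=b(v,w)$ for $w\in X$.

\begin{definition}[Semi-discrete method]
The Galerkin solution in $X$ is the function $U\in W^{2,1}(0,T;X)$ with
\begin{equation}\label{galerkin}
\partial_{tt}U+A_XU=PF,\qquad U(0)=Rf,\qquad \partial_tU(0)=Pg.
\end{equation}
For $X=\Vms$ or $X=\Vms_n$ we denote it by $\ums$. Its coarse part is $u_H:=P_H\ums$.
\end{definition}

\begin{definition}[Fully discrete method]\label{def:fd}
Let $\triangle t=T/J$ and $t^j=j\triangle t$. Let $\cA_X(v_1,v_2):=(v_2,-A_Xv_1)$, and let $e_r$ be the Taylor polynomial of degree $r$ of the exponential function. Starting from $\bU^0=(Rf,Pg)$, set
\[
\bU^{j+1}=e_r(\triangle t\,\cA_X)\bU^j+\int_{t^j}^{t^{j+1}}e_r\big((t^{j+1}-s)\cA_X\big)(0,PF(s))\,ds .
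\]
\end{definition}

One step uses $r+1$ time moments of the load vector, and $O(r)$ products with the stiffness matrix and solves with the mass matrix.

\section{Main results and survey of related approaches}\label{sec:main}

\subsection{Convergence results for data of finite energy}

In this subsection $u_h$ is the solution of \eqref{galerkin} in the fine space $V$. It equals $\ueps$ if $h=0$, and it converges to $\ueps$ as $h\to0$.

\begin{theorem}[Optimal estimate under minimal assumptions]\label{thm:min}
Assume {\rm(H0)} and {\rm(P$_0$)}, and let $X=\Vms$. Then
\begin{equation}\label{est0}
\|u_h-\ums\|_{L^\infty(L^2)}+\|u_h-u_H\|_{L^\infty(L^2)}\lesssim HD_0 .
\end{equation}
In particular, $\limsup_{h\to0}\|\ueps-u_H\|_{L^\infty(L^2)}\lesssim HD_0$ for every coefficient. If moreover $F\in L^2(L^2)$, the coefficients $\aeps$ $G$-converge to $a^0$, and $u^0$ solves \eqref{wave} with coefficient $a^0$, then
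\[
\limsup_{\eps\to0}\,\limsup_{h\to0}\|u^0-u_H\|_{L^\infty(L^2)}\lesssim HD_0 .
\]
\end{theorem}

The corresponding bound in \cite[Theorem 4.3]{AH17} is $C(T)(H+e_{\rm hom}(\eps))$. It requires $G$-convergence, $g\in H^1_0(\Omega)$, $\partial_tF\in L^2(L^2)$ and $\nabla\cdot(a^0\nabla f)\in L^2(\Omega)$. Estimate \eqref{est0} has neither these hypotheses nor the term $e_{\rm hom}(\eps)$.

The next theorem shows that the space has to be changed to obtain \eqref{est0}. Let $Q_\Omega v_H\in W$ solve $b(v_H+Q_\Omega v_H,w)=0$ for all $w\in W$. The method of \cite{AH17} is \eqref{galerkin} with $X=(I+Q_k)V_H$, where $Q_k$ is a patchwise approximation of $Q_\Omega$. We only need the following fact about it \cite[Proposition 5.2]{AH17}, \cite{HM14}: for a generic $\theta\in(0,1)$,
\begin{equation}\label{decay}
\|(Q_k-Q_\Omega)v_H\|_b\lesssim k^{d/2}\theta^k\|v_H\|_b\qquad\text{for all }v_H\in V_H.
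\end{equation}

\begin{theorem}[Exact uniform order of the original method]\label{thm:lod}
Assume {\rm(H0)}. Let $U$ be the Galerkin solution in $(I+Q_\Omega)V_H$, or in $(I+Q_k)V_H$ with $k^{d/2}\theta^k\le H^2$. Then
\[
\|u_h-U\|_{L^\infty(L^2)}+\|u_h-P_HU\|_{L^\infty(L^2)}\lesssim(1+T)H^{4/5}D_0 .
\]
The exponent is sharp. Let $\Omega=(0,1)$, $T=1$, $h=0$ and $X=(I+Q_\Omega)V_H$. For every sufficiently fine uniform mesh there are a coefficient with values in $\{1,2\}$ and nonzero data for which each of the two errors is $\gtrsim H^{4/5}D_0$.
\end{theorem}

The coefficient in this example oscillates on the scale $H$. There is thus no conflict with the linear rate of \cite{AH17}, which holds after $\eps\to0$.

\subsection{Convergence results for well-prepared data}

As in \cite{AH17}, let $w_0:=f$, $w_1:=g$ and $w_j:=\partial_t^{j-2}F(0)+\nabla\cdot(\aeps\nabla w_{j-2})$ for $j\ge2$. We measure the spatial regularity of the source in one of two scales $|\cdot|_\sigma$, where $\sigma=0,1,2,\dots$ and $|\phi|_0:=\|\phi\|$.
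\begin{itemize}
\item[(a)] If $X=\Vms$, then $|\phi|_1:=\|\phi\|_b$ for $\phi\in H^1_0(\Omega)$, and $|\phi|_\sigma:=\|A^{\sigma/2}\phi\|$ for $\sigma\ge2$.
\item[(b)] If $X=\Vms_n$, then $|\phi|_\sigma^2:=\sum_{K\in\T_H}\|\phi\|_{H^\sigma(K)}^2$.
\end{itemize}
These quantities are infinite outside their natural domains.

\begin{definition}[Well-prepared data]
The data are well-prepared of order $n\ge1$ if $F\in W^{n,1}(L^2)$, $w_0,\dots,w_n\in H^1_0(\Omega)$, $w_{n+1}\in L^2(\Omega)$, and the following number is finite:
\begin{align*}
D_n:={}&D_0+\|w_n\|_{H^1}+\|w_{n+1}\|+\|\partial_t^nF\|_{L^1(L^2)}\\
&+\sum_{j=0}^{n-1}\operatorname*{ess\,sup}_{t}|\partial_t^jF|_{n-1-j}+\sum_{j=2}^{n-1}\int_0^T|\partial_t^jF|_{n-j}\,dt .
\end{align*}
\end{definition}

The order $n$ has the same meaning as in \cite[Definition 4.5]{AH17}; we have added the spatial regularity of $F$. Errors are measured in
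\[
\mathcal N(v):=\|v\|_{L^\infty(L^2)}+H\|v\|_{L^\infty(H^1)}+H\|\partial_tv\|_{L^\infty(L^2)}.
\]
The reference solution of order $n$ is the solution $u_h$ of $\partial_{tt}u_h+Au_h=P_hF$ with $\partial_t^nu_h(0)=\pi_hw_n$ and $\partial_t^{n+1}u_h(0)=P_hw_{n+1}$; see \eqref{init} for its initial values. It serves only to define the fine scale error
\[
\edisc:=\mathcal N(\ueps-u_h)+\|\pi_hf-u_h(0)\|+\|P_hg-\partial_tu_h(0)\| .
\]
This error is zero for $h=0$. It tends to zero as $h\to0$, by \eqref{init} and the convergence of elliptic and hyperbolic Galerkin approximations in the energy norm.

\begin{theorem}[Optimal estimates of every order]\label{thm:wp}
Assume {\rm(H0)} and {\rm(P$_n$)}, and let the data be well-prepared of order $n\ge1$. In both cases {\rm(a)} and {\rm(b)},
\[
\mathcal N(\ueps-\ums)\lesssim H^{n+1}D_n+\edisc .
\]
\end{theorem}

The order is thus $H^{n+1}$ in $L^\infty(L^2)$ and $H^n$ in the energy norm. For $F=0$, every order is reached with one unknown per coarse node. The table lists the order of well-preparedness that is needed for each rate, with $\dim V_H$ unknowns.

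\begin{center}
\begin{tabular}{|l|c|c|}
\hline
rate & \cite[Theorem 4.7]{AH17} & Theorem \ref{thm:wp}(a)\\ \hline
$H^2$ in $L^\infty(L^2)$ & 2 & 1\\
$H$ in energy & 3 & 1\\
$H^3$ in $L^\infty(L^2)$ & 3, $F\in W^{1,1}(H^1_0)$ & 2, $F\in L^\infty(H^1_0)$\\
$H^2$ in energy & 3, $F\in L^\infty(H^1_0)$ & 2, $F\in L^\infty(H^1_0)$\\
$H^{n+1}$ and $H^n$, $n\ge3$ & -- & $n$, $F$ as in (a)\\ \hline
\end{tabular}
\end{center}

\begin{remark}[Optimality]\label{rem:opt}
Let $n\ge0$, $h=0$, $F=0$ and $g=0$, so that $D_n\sim\|A^{(n+1)/2}f\|$. By the min--max principle, the eigenvalues of $A$ satisfy $\lambda_{N+1}\lesssim N^{2/d}$. For any space of dimension $N$, some $f\ne0$ in the span of the first $N+1$ eigenfunctions is $L^2$-orthogonal to it. The $L^2$-error at $t=0$ is then at least $\|f\|\gtrsim N^{-(n+1)/d}D_n$. With $b$-orthogonality one gets the lower bound $N^{-n/d}D_n$ in the energy norm. Since $N\sim H^{-d}$, the rates of Theorems \ref{thm:min} and \ref{thm:wp} are optimal for every single coefficient.
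\end{remark}

The same rates hold after time discretization, with steps of size comparable to $H$.

\begin{theorem}[Fully discrete estimate]\label{thm:fd}
Assume {\rm(H0)} and {\rm(P$_n$)} with $n\ge0$, and let $X=\Vms$. There is a generic $c>0$ such that, if $\triangle t\le cH$ and $(r+1)!\ge JH^{-n-1}$, the iterates $\bU^j=(U^j_1,U^j_2)$ of Definition \ref{def:fd} satisfy
\[
\max_{0\le j\le J}\Big(\|U_1^j-\ums(t^j)\|_{H^1}+\|U_2^j-\partial_t\ums(t^j)\|\Big)\lesssim H^{n+1}D_0 .
\]
\end{theorem}

The condition number of the basis $\{\Psi_z\}$ may grow exponentially in $m$, that is, like a power of $1/H$. This can be avoided at the price of local eigenvalue problems.

\begin{theorem}[A well-conditioned variant]\label{thm:st}
Let $\kappa$ exceed a threshold that depends only on $\Omega$, $\alpha$ and the regularity of $\T_H$. Assume {\rm(P$_n$)} and $kH\le1$. Then patch computations yield a space $X\subset V$ with $\dim X\le\dim V_H$ and the following properties. It has a basis with supports of diameter $\lesssim kH$, whose mass matrix has condition number $\lesssim1$. Theorems \ref{thm:min}, \ref{thm:wp}{\rm(a)} and \ref{thm:fd} hold with $X$ in place of $\Vms$.
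\end{theorem}

We do not analyze the conditioning or the time discretization of the enriched spaces. We have not optimized $C_*$, which depends on the contrast $\beta/\alpha$, and we report no computations.

\subsection{Survey of related methods and origin of the ideas}

The method of \cite{AH17} was combined with explicit time stepping and mass lumping in \cite{MP19,GM23}. Krumbiegel and Maier \cite{KM25} raised the polynomial degree and found that, for rough coefficients, the energy error stays of second order. The closest result to Theorem \ref{thm:wp} is \cite{KKMW26}, which builds on the parabolic work \cite{KKMW25}. It removes this barrier by enrichment, for well-prepared data and piecewise smooth sources. For the wave equation its rates are proved for the non-localized construction. The idea behind our space $\Vms_n$, to add iterated elliptic solves of polynomials and so convert time regularity into spatial order, is taken from these papers. Our results go further in four respects:
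\begin{itemize}
\item they cover ill-prepared data at the optimal rate;
\item each rate needs the least order of well-preparedness that Remark \ref{rem:opt} permits;
\item they hold for the localized method, with constants independent of $T$;
\item in case (a), the dimension does not grow with the order.
\end{itemize}

The loss of order caused by dispersion is classical for standard discretizations; see Rauch \cite{Ra85} and Zlotnik \cite{Zl25}, who obtains the sharp factor $4/5$ for a fourth order difference scheme. Fractional rates for rough solutions are derived in \cite{CDHL26,CDL26} from frequency splitting and weak norms. Our upper bound in Theorem \ref{thm:lod} uses the same tools, and Lemma \ref{lem:comp} is a variant of the energy arguments of \cite{Ba76,BB79}. For the Helmholtz equation, Melenk and Sauter \cite{MS10} showed that a logarithmically growing polynomial degree suppresses pollution. Our $m$ plays that role without adding unknowns.

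The space $L^{-m}V_H$ consists of variational splines. Their convergence to band-limited functions as $m\to\infty$ is due to Pesenson \cite{Pe09,Pe19}, and the first part of Lemma \ref{lem:ideal} is his argument; see also \cite{SMS19}. Fixed powers of a rough operator appear in the polyharmonic splines of Owhadi, Zhang and Berlyand \cite{OZB14}. Iterated local inverses and local eigenfunctions are used in localized subspace iteration \cite{GJWY24,CJLW26}. Localization through a zeroth order term appears in \cite{OZ11,GaM24}, and we prove it with the exponential weights of Combes and Thomas \cite{CT73}. The proof of Theorem \ref{thm:st} adapts Naimark's dilation of a frame to a basis.

\section{Proofs of the main results}\label{sec:proofs}

We first show that $\Vms$ resolves all low frequencies and derive a general error bound. We then treat well-prepared data, data of finite energy, and the well-conditioned variant. Throughout, $\delta:=2^{-m/2}$. Condition (P$_n$) gives
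\begin{equation}\label{delta}
(2+T)\,\delta\le H^{n+3},\qquad \delta\le\tfrac12,\qquad H^{-d/2}\le2^m .
\end{equation}
Let $E$ be the span of the eigenfunctions of $A$ with eigenvalue at most $\ell^{-2}$. For $\phi\in L^2(\Omega)$ write $P_h\phi=\phi^-+\phi^+$ with $\phi^-\in E$ and $\phi^+\perp E$. Note that $B\ge\frac12$ on $E$ and $B\le\frac12$ on its orthogonal complement.

\subsection{Approximation properties and abstract error estimates}

\begin{lemma}[The space without localization]\label{lem:ideal}
For every $u\in E$ there is $v_H\in V_H$ with $\|u-B^mv_H\|_\ell\le2\delta\|u\|$. With $\Lambda:=1+\kappa^2C_1^2$, all $v_H\in V_H$ satisfy
\begin{equation}\label{moments}
(B^mv_H,v_H)\ge\Lambda^{-m}\|v_H\|^2,\qquad \|B^mv_H\|_\ell^2\le\Lambda\|B^mv_H\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $v\neq0$ and $j\in\mathbb Z$ put $\mu_j(v):=\|L^{j/2}v\|^2$, so that $\mu_1(v)=\|v\|_\ell^2$. The Cauchy--Schwarz inequality gives $\mu_j^2\le\mu_{j-1}\mu_{j+1}$. Hence $\mu_{j+1}/\mu_j$ is nondecreasing in $j$ as long as the moments are finite.

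Let $B^mv_H$ be the orthogonal projection of $u$ onto $B^mV_H$ in the inner product $(L^{m/2}\cdot,L^{m/2}\cdot)$, and let $w:=u-B^mv_H$. Then $\mu_m(w)\le\mu_m(u)\le2^m\|u\|^2$. The orthogonality says that $(w,z_H)=0$ for all $z_H\in V_H$. By \eqref{fem}, $\|w\|\le\frac12\ell\|w\|_b$, so $\mu_1(w)\ge4\mu_0(w)$. Monotonicity of the ratios gives
\[
\mu_1(w)\le4^{1-m}\mu_m(w)\le4\delta^2\|u\|^2 .
\]
For $v_H\in V_H$, \eqref{fem} gives $\mu_1\le\Lambda\mu_0$, hence $\mu_{j+1}\le\Lambda\mu_j$ for all $j\le0$. Thus $\mu_{-m}\ge\Lambda^{-m}\mu_0$ and $\mu_{1-2m}\le\Lambda\mu_{-2m}$, which is \eqref{moments}.
\end{proof}

\begin{lemma}[Localization of powers]\label{lem:loc}
There is a generic $\gamma>0$ with the following property. If $\phi\in L^2(\Omega)$ vanishes outside a union $S$ of coarse elements and $U=U_k(S)$, then
\[
\|(B^j-B_U^j)\phi\|_\ell\lesssim2^je^{-\gamma k}\|\phi\|\qquad\text{for all }j,k\ge1 .
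\]
\end{lemma}

\begin{proof}
Let $v\in V$, and let $\eta$ be continuous and piecewise affine on $\T_H$. Denote by $[\eta v]\in V$ the nodal interpolant of $\eta v$ on $\T_h$, or $\eta v$ itself if $h=0$. On a fine simplex, interpolation of quadratic polynomials is stable in the $L^2$-norm and in the $H^1$-seminorm. Also $\ell\|\nabla\eta\|_{L^\infty(K)}\lesssim\|\eta\|_{L^\infty(K)}$. Hence, for a generic $C_2$,
\begin{equation}\label{product}
\|[\eta v]\|_{\ell,K}\le C_2\|\eta\|_{L^\infty(K)}\|v\|_{\ell,K}\qquad\text{for all }K\in\T_H,
\end{equation}
where the index $K$ restricts a norm to $K$. Set $\gamma:=1/(6C_2)$, let $\nu(K):=\min\{i:K\subset U_i(S)\}$, and define
\[
\|v\|_\gamma^2:=\sum_Ke^{2\gamma\nu(K)}\|v\|_K^2,\qquad \|v\|_{\ell,\gamma}^2:=\sum_Ke^{2\gamma\nu(K)}\|v\|_{\ell,K}^2 .
\]

Let $v=B\psi$ with $\psi\in L^2(\Omega)$. Let $\eta$ take the value $\min_{K\ni z}e^{2\gamma\nu(K)}$ at each coarse vertex $z$. The values of $\nu$ on touching elements differ by at most one, so $|e^{-2\gamma\nu(K)}\eta-1|\le2\gamma$ on $K$. By \eqref{product}, we have $[\eta v]=e^{2\gamma\nu(K)}(v+\xi_K)$ on $K$, where $\|\xi_K\|_{\ell,K}\le\frac13\|v\|_{\ell,K}$. The equation $(v,[\eta v])_\ell=(\psi,[\eta v])$ now gives $\frac23\|v\|_{\ell,\gamma}^2\le\frac43\|\psi\|_\gamma\|v\|_{\ell,\gamma}$. Thus $\|B\psi\|_{\ell,\gamma}\le2\|\psi\|_\gamma$, and by induction $\|B^i\phi\|_{\ell,\gamma}\le2^i\|\phi\|$ for $i\ge1$.

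Next let $\eta$ be one at the coarse vertices in $U_{k-1}(S)$ and zero at all others. Then $[\eta B\psi]\in V(U)$. Since $B_U\psi$ is the best approximation of $B\psi$ from $V(U)$ in $\|\cdot\|_\ell$, and $\nu\ge k$ outside $U_{k-1}(S)$,
\[
\|(B-B_U)\psi\|_\ell\le\|[(1-\eta)B\psi]\|_\ell\le C_2e^{-\gamma k}\|B\psi\|_{\ell,\gamma}.
\]
Finally, $B^j-B_U^j=\sum_{i=1}^jB_U^{j-i}(B-B_U)B^{i-1}$, and $B_U$ does not increase $\|\cdot\|_\ell$. Summing the bounds $C_2e^{-\gamma k}2^i\|\phi\|$ proves the claim.
\end{proof}

\begin{proposition}[Resolution of low frequencies]\label{prop:res}
Under {\rm(P$_n$)}, the map $P_H:\Vms\to V_H$ is bijective, and $X=\Vms$ satisfies
\begin{align}
\label{res} \inf_{x\in X}\|u-x\|_\ell&\lesssim\delta\|u\| &&\text{for all }u\in E,\\
\label{inv} \|x\|_b&\lesssim H^{-1}\|x\| &&\text{for all }x\in X.
\end{align}
\end{proposition}

\begin{proof}
Put $\Psi v_H:=\sum_zv_H(z)\Psi_z$. We have $\sum_z|v_H(z)|\,\|\Phi_z\|\lesssim H^{-d/2}\|v_H\|$. Lemma \ref{lem:loc} and \eqref{delta} therefore give $\|(\Psi-B^m)v_H\|_\ell\lesssim4^me^{-\gamma k}\|v_H\|$. For $C_*$ large enough it follows that
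\begin{equation}\label{pert}
\|(\Psi-B^m)v_H\|_\ell\le(2\Lambda)^{-m}\|v_H\|\le\delta^2\|B^mv_H\|,
\end{equation}
where the last step uses \eqref{moments}. Consequently $(\Psi v_H,v_H)\ge\frac12\Lambda^{-m}\|v_H\|^2$. So $P_H\Psi$ is invertible on $V_H$, which proves the bijectivity.

For $u\in E$ and $v_H$ from Lemma \ref{lem:ideal}, \eqref{pert} gives
\[
\|u-\Psi v_H\|_\ell\le2\delta\|u\|+\delta^2(1+2\delta)\|u\|\le3\delta\|u\|.
\]
For any $v_H$, \eqref{moments} and \eqref{pert} give $\|\Psi v_H\|_\ell\le(\Lambda^{1/2}+1)\|B^mv_H\|\le2(\Lambda^{1/2}+1)\|\Psi v_H\|$, which implies \eqref{inv}.
\end{proof}

Write $d_X(v):=\inf_{x\in X}\|v-x\|_b=\|v-Rv\|_b$. Property \eqref{res} passes to larger spaces such as $\Vms_n$. It implies
\begin{equation}\label{low}
d_X(u)\lesssim\delta H^{-1}\|u\|\qquad\text{for all }u\in E,
\end{equation}
and hence $d_X(A^{-1}\phi)\lesssim\ell\|\phi^+\|+\delta H^{-1}\|\phi\|$. Since $\delta\le H^3$, and $\|\phi^+\|\le\ell\|\phi\|_b$ for $\phi\in V$, we obtain
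\begin{equation}\label{dual}
d_X(A^{-1}\phi)\lesssim H\|\phi\|\quad(\phi\in L^2(\Omega)),\qquad d_X(A^{-1}\phi)\lesssim H^2\|\phi\|_b\quad(\phi\in V).
\end{equation}

The error bound below uses only \eqref{dual}. We state it for first order systems on $\cE:=V\times\overline V$. For $\bv=(v_1,v_2)$ let
\[
\cA\bv:=(v_2,-Av_1),\qquad \cP\bv:=(Rv_1,Pv_2),\qquad \|\bv\|_\cE^2:=\|v_1\|_b^2+\|v_2\|^2,
\]
and let $\bF:=(0,P_hF)$. The operator $\cA$ has domain $D(A)\times V$, and $\cA^{-1}\bv=(-A^{-1}v_2,v_1)$. With $\|v\|_{-1}:=\sup_{w\in V}(v,w)/\|w\|_b$ we define
\[
\tn{\bv}^2:=\|v_1\|^2+\|v_2\|_{-1}^2+\ell^2\|\bv\|_\cE^2=\|\cA^{-1}\bv\|_\cE^2+\ell^2\|\bv\|_\cE^2 .
\]
The group $e^{t\cA}$ preserves both $\|\cdot\|_\cE$ and $\tn\cdot$.

\begin{lemma}[Comparison]\label{lem:comp}
Let $X\subset V$ be finite dimensional and satisfy \eqref{dual}. Let $\bu\in C^0([0,T];\cE)$ be a mild solution of $\partial_t\bu=\cA\bu+\bF$. Let $\partial_t\bU=\cA_X\bU+\cP\bF$ with $\bU(0)=\cP\bu^0$, where $\bu^0\in\cE$. For $\by\in W^{1,1}(0,T;D(A)\times V)$ put $\br:=\bF-\partial_t\by+\cA\by$. Then
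\begin{align*}
\sup_t\tn{\bu-\bU}\lesssim{}&\tn{\bu^0-\bu(0)}+\tn{\bu(0)-\by(0)}+\int_0^T\tn{\br}\,dt\\
&+\sup_t\big(Hd_X(y_1)+H^2d_X(y_2)\big)+H^2\int_0^Td_X(\partial_ty_2)\,dt .
\end{align*}
\end{lemma}

\begin{proof}
For $v\in V$ and $x\in X$ we have $(v-Rv,\phi)=b(v-Rv,A^{-1}\phi-x)$. So \eqref{dual} yields $\|v-Rv\|\lesssim Hd_X(v)$ and $\|v-Rv\|_{-1}\lesssim H^2d_X(v)$. With $\cR\bv:=(Rv_1,Rv_2)$ this gives
\begin{equation}\label{ritz}
\tn{\bv-\cR\bv}\lesssim Hd_X(v_1)+H^2d_X(v_2)\qquad\text{for all }\bv\in V\times V .
\end{equation}

Let $\tn\cdot_X$ be defined like $\tn\cdot$, with $\|v\|_{-1,X}:=\sup_{x\in X}(v,x)/\|x\|_b$ in place of $\|v\|_{-1}$. This norm is preserved by $e^{t\cA_X}$. From $(v,w)=(v,Rw)+(v,w-Rw)$ we get $\|v\|_{-1}\lesssim\|v\|_{-1,X}+H\|v\|$, so $\tn\cdot\lesssim\tn\cdot_X$. Moreover $\|Rv_1\|\lesssim\|v_1\|+H\|v_1\|_b$ and $\|Pv_2\|_{-1,X}\le\|v_2\|_{-1}$. Therefore
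\begin{equation}\label{stab}
\tn{e^{t\cA_X}\cP\bv}\lesssim\tn{\cP\bv}_X\lesssim\tn{\bv}\qquad\text{for all }\bv\in\cE,\ t\in\mathbb R .
\end{equation}

Since $A_XR=PA$ on $D(A)$, we have $\cA_X\cR\by=\cP\cA\by$. Hence $\bz:=\bU-\cR\by$ solves
\[
\partial_t\bz-\cA_X\bz=\cP\big(\br+(0,(I-R)\partial_ty_2)\big),\qquad \bz(0)=\cP\big(\bu^0-\by(0)+(I-\cR)\by(0)\big).
\]
Now write $\bu-\bU=(\bu-\by)+(\by-\cR\by)-\bz$. The first term is a mild solution with source $\br$, so Duhamel's formula bounds it. The second is bounded by \eqref{ritz}. The third is bounded by Duhamel's formula, \eqref{stab} and \eqref{ritz}.
\end{proof}

\subsection{Estimates for well-prepared data}

We need to approximate the static response to the high frequencies of the source.

\begin{lemma}\label{lem:source}
Assume {\rm(P$_n$)}. Let $i\ge1$ and $\sigma\ge0$ be integers with $2i+\sigma\le n+1$. In both cases {\rm(a)} and {\rm(b)},
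\[
d_X(A^{-i}\phi^+)\lesssim H^{2i-1+\sigma}|\phi|_\sigma .
\]
\end{lemma}

\begin{proof}
We always have $d_X(A^{-i}\phi^+)\le\|A^{-i}\phi^+\|_b\le\ell^{2i-1}\|\phi^+\|$. This settles $\sigma=0$. It also settles case (a). Indeed $\|\phi^+\|\le\ell^\sigma\|A^{\sigma/2}\phi\|$, and for $\sigma=1$ we have
\[
\|\phi^+\|\le\|\phi-P_H\phi\|+\ell\|P_H\phi\|_b\lesssim H\|\phi\|_b .
\]

Consider case (b) with $\sigma\ge1$, so that $0\le\sigma-1\le n-2i$. Let $q=\sum_Kq_K$ be the elementwise $L^2$-projection of $\phi$ onto polynomials of degree $\sigma-1$. Then $\|q\|\le\|\phi\|$ and $\|\phi-q\|\lesssim H^\sigma|\phi|_\sigma$. By the first line of the proof, applied to $\phi-q$, it suffices to show $d_X(A^{-i}q^+)\lesssim H^n\|q\|$.

Since $\ell^2AB=I-B$, the operator $G:=\ell^2\sum_{j=1}^mB^j$ equals $A^{-1}(I-B^m)$. We decompose
\[
A^{-i}q^+=(A^{-i}-G^i)q^+-G^iq^-+\sum_K(G^i-G_K^i)q_K+\sum_KG_K^iq_K .
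\]
The first term has $b$-norm at most $i2^{-m}\ell^{2i-1}\|q\|$, because $B\le\frac12$ on $E^\perp$. The second lies in $E$ and has $L^2$-norm at most $\|A^{-i}q\|\lesssim\|q\|$, so \eqref{low} applies. For the third, note that $G^i$ is $\ell^{2i}$ times a sum of $m^i$ powers $B^j$ with $1\le j\le im$. By Lemma \ref{lem:loc} its $b$-norm is
\[
\lesssim m^i2^{im}e^{-\gamma k}H^{-d/2}\|q\|\le2^{(n+1)m}e^{-\gamma k}\|q\|\le\delta\|q\|
\]
if $C_*$ is large. The last term belongs to $X$. Altogether $d_X(A^{-i}q^+)\lesssim\delta H^{-1}\|q\|\le H^n\|q\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
The argument also covers $n=0$, with empty sums. Let $\bu:=(u_h,\partial_tu_h)$ and $\bu_n:=(\pi_hw_n,P_hw_{n+1})$. Solving $\partial_t^{j+1}\bu=\cA\partial_t^j\bu+\partial_t^j\bF$ at $t=0$ for $j=n-1,\dots,0$ gives
\begin{equation}\label{init}
\bu(0)=\cA^{-n}\bu_n-\sum_{j=0}^{n-1}\cA^{-j-1}\partial_t^j\bF(0).
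\end{equation}
By the Poincar\'e inequality, $\cA^{-1}$ has norm $\lesssim1$ on $\cE$. Hence $\sup_t\|\bu\|_\cE\lesssim D_n$. We apply Lemma \ref{lem:comp} with $\bu^0=(\pi_hf,P_hg)$, so that $\bU=(\ums,\partial_t\ums)$, and with
\[
\by:=\bu^--\sum_{j=0}^{n-1}\cA^{-j-1}\partial_t^j\bF^+ .
\]
The superscripts $\pm$ act componentwise.

\emph{Step 1 (initial values and residual).} By definition of the fine scale error, $\tn{\bu^0-\bu(0)}\lesssim\edisc$. Equation \eqref{init} and a telescoping sum give
\[
\bu(0)-\by(0)=\cA^{-n}\bu_n^+,\qquad \br=\cA^{-n}\partial_t^n\bF^+ .
\]
For every $\bv\in\cE$ we have $\|\cA^{-1}\bv^+\|_\cE\le\ell\|\bv^+\|_\cE$, and hence $\tn{\cA^{-n}\bv^+}\le\sqrt2\,\ell^{n+1}\|\bv\|_\cE$. These two terms therefore contribute $\lesssim H^{n+1}D_n$.

\emph{Step 2 (low frequencies).} Since $d_X$ is a seminorm, we may treat the summands of $\by$ separately. The equation for $u_h$ gives $\|\partial_{tt}u_h^-\|\le\|F\|+\ell^{-1}\|u_h\|_b$. By \eqref{low} and \eqref{delta}, the summand $\bu^-$ contributes $\lesssim\delta(1+T)D_n\le H^{n+1}D_n$.

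\emph{Step 3 (the source).} Let $0\le j\le n-1$ and $\sigma:=n-1-j$. If $j=2i-2$, then $\cA^{-j-1}\partial_t^j\bF^+=\pm(A^{-i}\partial_t^jF^+,0)$, and Lemma \ref{lem:source} gives
\[
Hd_X(A^{-i}\partial_t^jF^+)\lesssim H^{n+1}|\partial_t^jF|_\sigma .
\]
If $j=2i-1$, then $\cA^{-j-1}\partial_t^j\bF^+=\pm(0,A^{-i}\partial_t^jF^+)$, and the same lemma gives
\[
H^2d_X(A^{-i}\partial_t^{j'}F^+)\lesssim H^{n+1}|\partial_t^{j'}F|_\sigma\qquad\text{for }j'\in\{j,j+1\} .
\]
Lemma \ref{lem:comp} requires the supremum in time of the terms with $\partial_t^jF$ and the integral of those with $\partial_t^{j+1}F$. All of these occur in $D_n$.

We have shown that
\begin{equation}\label{final}
\mathcal N(u_h-\ums)\lesssim\sup_t\tn{\bu-\bU}\lesssim H^{n+1}D_n+\tn{\bu^0-\bu(0)},
\end{equation}
and the triangle inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fd}]
The operator $\cA_X$ is skew-adjoint for $\|\cdot\|_\cE$. By \eqref{inv}, its norm is at most $1/\triangle t$ if $c$ is small. For real $|s|\le1$ we have $|e_r(\mathrm is)-e^{\mathrm is}|\le\vartheta:=1/(r+1)!$, and by assumption $J\vartheta\le H^{n+1}\le1$.

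Unroll the recursion and compare it with Duhamel's formula. Each propagator $e^{t\cA_X}$ is replaced by a product of at most $J$ factors, and each factor lies within $\vartheta$ of the corresponding isometry. The two operators thus differ by at most $(1+\vartheta)^J-1\le2J\vartheta$. Hence the error in $\|\cdot\|_\cE$ is $\lesssim H^{n+1}D_0$.
\end{proof}

\subsection{Estimates for data of finite energy}

By \eqref{fem} and the energy estimate, every Galerkin solution $U$ satisfies
\begin{equation}\label{coarse}
\|U-P_HU\|_{L^\infty(L^2)}\lesssim HD_0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:min}]
For $n=0$ we have $\bu^0=\bu(0)$, so \eqref{est0} follows from \eqref{final} and \eqref{coarse}. Letting $h\to0$ gives the bound for $\ueps$. Under $G$-convergence, $\ueps$ tends to $u^0$ weakly-$*$ in $L^\infty(H^1_0)\cap W^{1,\infty}(L^2)$ by \cite[Theorem 3.2]{BFM92}. By the theorems of Rellich and Arzel\`a--Ascoli, the convergence is strong in $L^\infty(L^2)$. This proves the last assertion.
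\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lod}]
By \eqref{coarse} it suffices to consider $u_h-U$.

\emph{Step 1 (upper bound).} Write $A^{-1}\phi=v_H+Q_\Omega v_H+w$ with $v_H=P_HA^{-1}\phi$ and $w\in W$. Then $\|w\|_b^2=(\phi-P_H\phi,w)$, so $\|w\|_b\le C_0H\|\phi-P_H\phi\|$. Also $\|v_H\|_b\lesssim\|\phi\|$. Together with \eqref{fem} and \eqref{decay}, this shows that both spaces satisfy \eqref{dual}.

Let $\omega:=H^{-4/5}$ and $\bu=(u_h,\partial_tu_h)$. In Lemma \ref{lem:comp}, let $\by$ be the projection of $\bu$ onto the eigenfunctions with eigenvalue at most $\omega^2$. Then $\bu(0)-\by(0)$ and $\br$ are the complementary parts of $\bu(0)$ and $\bF$. They contribute $\lesssim(\omega^{-1}+H)D_0$. Further, $d_X(y_1)\lesssim D_0$ and $d_X(y_2)\lesssim\omega D_0$, and \eqref{dual} gives
\[
d_X(\partial_ty_2)\lesssim H^2\|A\partial_ty_2\|_b\lesssim H^2\omega^3(\|F\|+\omega D_0).
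\]
Since $H^4\omega^4=\omega^{-1}=H^{4/5}$, the upper bound follows.

\emph{Step 2 (a badly approximated eigenfunction).} In the one-dimensional setting, let $\aeps=1$ on the left half and $\aeps=2$ on the right half of each element. The $j$th eigenvalue of $A$ lies in $[\pi^2j^2,2\pi^2j^2]$. So there is an eigenpair $A\phi=\omega^2\phi$ with $\|\phi\|=1$ and $\omega\sim H^{-4/5}$. Note that $H\omega\to0$ as $H\to0$. We claim that $\rho:=\phi-R\phi$ satisfies
\begin{equation}\label{rho}
\|\rho\|_b\sim H^2\omega^3 .
\end{equation}
The upper bound follows from \eqref{dual}. For the lower bound, let $\tau:=\aeps\phi'$ and let $\bar\tau$ be its elementwise mean. Then $\|\tau\|\sim\omega$ and $\|\tau-\bar\tau\|\le H\|\tau'\|=H\omega^2$, so $\|\bar\tau\|\sim\omega$ for small $H$.

Fix $\hat\zeta\in C_c^\infty(0,1)$ with $\int_0^{1/2}\hat\zeta=2=-\int_{1/2}^1\hat\zeta$ and extend it periodically. Put $\zeta(x):=\bar\tau(x)\hat\zeta(x/H)$ and $w:=-\zeta'$. Since $\zeta$ has mean zero on each element, $(w,v_H)=(\zeta,v_H')=0$ for all $v_H\in V_H$. Thus $w\in W$, and $\|w\|_b\lesssim H^{-2}\omega$. Since $b(R\phi,w)=0$,
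\[
b(\rho,w)=\omega^2(\phi,w)=\omega^2(\tau/\aeps,\zeta)=\omega^2\big(\|\bar\tau\|^2+O(H\omega^3)\big)\gtrsim\omega^4 .
\]
This proves \eqref{rho}. The duality estimates from the proof of Lemma \ref{lem:comp} give $\|\rho\|\lesssim H\|\rho\|_b\to0$ and $\|\rho\|_{-1}\lesssim H^4\omega^3\sim\omega^{-2}$. Since $(\phi,\rho)=\omega^{-2}\|\rho\|_b^2$, we also have
\[
\mu:=(R\phi,\rho)=\omega^{-2}\|\rho\|_b^2-\|\rho\|^2\sim H^4\omega^4\sim\omega^{-1}.
\]

\emph{Step 3 (loss of phase).} Take $f=\phi$, $g=0$ and $F=0$. Then $D_0\sim\omega$, $\ueps=\cos(\omega t)\phi$ and $U=\cos(tA_X^{1/2})R\phi$. Let $\psi:=U-\cos(\omega t)R\phi$ and $M:=\|\psi\|_{L^\infty(L^2)}$. Since $A_XR\phi=\omega^2P\phi$, we have $\|A_X\psi\|\le2\omega^2$ and hence $\|\psi\|_b^2\le2\omega^2M$. It follows that $|(\psi,\rho)|\lesssim\omega^{-1}M^{1/2}$.

The function $z(t):=(\psi,R\phi)$ satisfies $z(0)=z'(0)=0$. Because $b(U,R\phi)=\omega^2(U,\phi)$, it solves
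\[
z''+\omega^2z=-\omega^2(U,\rho)=-\omega^2\mu\cos(\omega t)-\omega^2(\psi,\rho).
\]
Therefore $z(t)=-\frac12\omega\mu\,t\sin(\omega t)+O(M^{1/2})$ on $[0,1]$. Choose $t\in[\frac12,1]$ with $|\sin(\omega t)|=1$. Since $|z|\lesssim M$ and $\omega\mu\sim1$, we get $1\lesssim M+M^{1/2}$, that is, $M\gtrsim1$. For small $H$ we conclude that
\[
\|\ueps-U\|_{L^\infty(L^2)}\ge M-\|\rho\|\gtrsim1\sim H^{4/5}D_0 .\qedhere
\]
\end{proof}

\subsection{Construction of a well-conditioned basis}

\begin{proof}[Proof of Theorem \ref{thm:st}]
The proofs of Theorems \ref{thm:min}, \ref{thm:wp}(a) and \ref{thm:fd} use the space only through \eqref{res} and \eqref{inv}. We construct a space with these two properties and the required basis.

\emph{Step 1 (clusters).} Take a maximal set of points $x_i\in\Omega$ with mutual distances at least $kH$. Assign each coarse element to a point nearest to its barycenter. Let $S_i$ be the union of the elements assigned to $x_i$, and let $S_i^*:=U_k(S_i)$. Then $S_i^*$ lies within distance $3kH$ of $x_i$. So it meets at most $N_0$ of the sets $S_j^*$, where $N_0$ depends only on $d$.

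Since $\Omega$ is Lipschitz and $kH\le1$, the part of $\Omega$ at distance less than $kH/2$ from $x_i$ contains a ball of radius comparable to $kH$. For large $C_*$, the set $S_i$ therefore contains the supports of at least $c_1k^d$ hat functions, with $c_1>0$ independent of $\kappa$. Let $V_{H,i}$ be their span.

Let $B_i:=B_{S_i^*}$. Let $E_i$ be the span of its eigenfunctions with eigenvalue at least $\frac14$, and let $\Pi_i$ be the $L^2$-projection onto $E_i$. On $E_i$ we have $\ell^2\|v\|_b^2\le3\|v\|^2$. Min--max comparison with the Dirichlet Laplacian on a cube of side $7kH$ gives $\dim E_i\le(c_2k/\kappa)^d$, where $c_2$ depends only on $\alpha$. We choose $\kappa$ so large that $(N_0+1)(c_2/\kappa)^d\le c_1$. By counting dimensions, there are $L^2$-isometries $Z_i:E_i\to V_{H,i}$ whose ranges are orthogonal to every $E_j$.

\emph{Step 2 (a filter).} Let
\[
p(x):=\sum_{j=12m}^{32m}\binom{32m}{j}x^j(1-x)^{32m-j}.
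\]
Then $p(0)=0$, and the absolute values of the coefficients of $p$ sum to at most $3^{32m}$. On $[0,1]$ the value $p(x)$ is a binomial tail probability, so $0\le p\le1$. Hoeffding's inequality gives $1-p\le e^{-m}$ on $[\frac12,1]$ and $p\le e^{-m}$ on $[0,\frac14]$. Markov's inequality gives $p(x)\le3x$. Hence $p(x)^2/x\le3\delta^2$ on $(0,\frac14]$.

\emph{Step 3 (the basis).} Equip $\mathcal K:=\prod_iE_i$ with the norm $\|c\|^2=\sum_i\|c_i\|^2$. For $c\in\mathcal K$ and $v\in L^2(\Omega)$ define
\[
\Sigma c:=\sum_ic_i,\qquad Zc:=\sum_iZ_ic_i,\qquad \Gamma v:=\big(\Pi_i\,p(B_i)(1_{S_i}v)\big)_i .
\]
Set $\Theta:=\Sigma+Z(I-\Gamma\Sigma)$ and $X:=\Theta\mathcal K$. The map $Z$ is an isometry into $V_H$, so $\dim X\le\dim V_H$. Its range is orthogonal to that of $\Sigma$, and $\|\Gamma v\|\le\|v\|$. Thus
\[
\|\Theta c\|^2=\|\Sigma c\|^2+\|c-\Gamma\Sigma c\|^2\ge\|\Gamma\Sigma c\|^2+\|c-\Gamma\Sigma c\|^2\ge\tfrac12\|c\|^2 .
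\]
On the other hand, $\|\Sigma c\|_\ell^2\le4N_0\|c\|^2$ and $\|Zc\|_\ell^2\le\Lambda\|c\|^2$, so $\|\Theta c\|_\ell\lesssim\|c\|$. These bounds prove \eqref{inv}. They also show that $\Theta$ maps orthonormal bases of the $E_i$ to a basis of $X$ whose mass matrix has condition number $\lesssim1$. A basis function that comes from $E_i$ is supported in the union of $S_i^*$ and the sets $S_j$ that meet it. This union has diameter $\lesssim kH$.

\emph{Step 4 (resolution).} For $u\in E$ put $u_i:=1_{S_i}u$. Then
\[
u-\Sigma\Gamma u=(I-p(B))u+\sum_i(p(B)-p(B_i))u_i+\sum_i(I-\Pi_i)p(B_i)u_i .
\]
We estimate the three terms in $\|\cdot\|_\ell$. The first is at most $\sqrt2\,e^{-m}\|u\|$. By Lemma \ref{lem:loc}, the second is $\lesssim6^{32m}e^{-\gamma k}H^{-d/2}\|u\|\le\delta\|u\|$ if $C_*$ is large. An eigenfunction $v$ of $B_i$ with eigenvalue $x>0$ satisfies $\|v\|_\ell^2=\|v\|^2/x$. By Step 2 and the finite overlap, the third term is thus at most $(3N_0)^{1/2}\delta\|u\|$.

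Finally, $\Theta\Gamma u-u=(Z\Gamma-I)(u-\Sigma\Gamma u)$. Hence $\|\Theta\Gamma u-u\|_\ell\lesssim\delta\|u\|$, which is \eqref{res}.
\end{proof}

\end{document}
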